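# A Short Proof that the Compact Approximation Property is Weaker than the Approximation Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** From an arbitrary Banach space without the approximation property we obtain, in one step, a reflexive space which also lacks that property but has the metric compact approximation property. This gives a short proof of a theorem of Willis. For $1<p<\infty$, $p\neq 2$, such a space is found inside $L^p(0,1)$.

*Mathematics Subject Classification: primary 46B28; secondary 46B10, 46E30*

&nbsp;

A real or complex Banach space has the *approximation property* when its identity operator can be approximated, uniformly on compact sets, by finite rank operators. The first space without this property was found by Enflo [E]. In fact $\ell^p$ has a closed subspace without it whenever $p\ne2$. For $2<p<\infty$ see Davie [D] or [L & T], Theorem 2.d.6, and for $1\le p<2$ see Szankowski [Sz].

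Allowing compact operators in place of finite rank ones defines the *compact approximation property*, which is called *metric* when the operators can be chosen with norm at most one. Willis [W] proved that even the metric version does not imply the approximation property. He gave two constructions. The first, which is also described in [T & W], starts from any space $X$ without the approximation property and integrates a continuous scale of spaces compactly embedded in $X$. The resulting space is not reflexive. The second starts from a subspace of $\ell^p$, uses a different scale, and yields a quotient of a subspace of $L^p(0,1)$. Recently Aznay and Chabbabi [A & C] combined Willis's method with weighted norms and a further finite dimensional construction to obtain a reflexive example which, together with its dual, has cotype two. Here a single construction replaces both of those in [W] and proves the following.

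*Let $X$ be a Banach space without the approximation property, and let $1<p<\infty$. From $X$ one can construct a separable reflexive space $Z$ which has the metric compact approximation property and fails the approximation property. If $X$ is a closed subspace of $\ell^p$, then $Z$ can be taken to be a closed subspace of $L^p(0,1)$.*

Two ideas come from [W]: approximating the identity by averages of translations, and making these averages compact by means of exponential weights on a sequence of finite dimensional spaces. The simplification is to define $Z$ as a subspace of an explicit weighted sum, on which the averages act diagonally, and to detect the failure of the approximation property by a trace. No scale of spaces, non-approximable operator or description of the unit ball of $Z$ is then needed.

The only fact about the approximation property used in the construction is Grothendieck's criterion [G], see [L & T], Theorem 1.e.4, (i)$\Leftrightarrow$(iv): *a Banach space $X$ fails the approximation property if and only if there are $x_n\in X$ and $\varphi_n\in X^*$ such that*

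$$\sum_n\|\varphi_n\|\,\|x_n\|<\infty,\qquad \sum_n\varphi_n(x)\,x_n=0\quad(x\in X),\qquad \sum_n\varphi_n(x_n)\ne0. \tag{1}$$

Fix $X$ and $p$ as above and choose sequences satisfying (1), rescaled so that $\|\varphi_n\|\le1$ and $\sum_n\|x_n\|<\infty$. Take $0=n_0<n_1<n_2<\cdots$ with $\sum_{n>n_k}\|x_n\|\le 8^{-k}$ for $k\ge1$, and put $A_k=\{n: n_{k-1}<n\le n_k\}$. Then

$$\sum_{k=1}^\infty 4^k\sum_{n\in A_k}\|x_n\|<\infty. \tag{2}$$

For each $k\geq 1$ choose a linear map $q_k$ of $X$ onto a finite dimensional normed space $F_k$ such that

$$|\varphi_n(x)|\le\|q_kx\|\le\|x\|\qquad(x\in X,\ n\in A_k). \tag{3}$$

For example, the quotient map onto $X/\bigcap_{n\in A_k}\ker\varphi_n$ will do.

Let $I$ be the interval $(1,2)$. Write $W_k$ for the space $L^p(I;F_k)$ with the equivalent norm

$$\|f\|_{W_k}=\Big(\int_I\|f(t)\|^p\,2^{-kt}\,dt\Big)^{1/p},$$

and let $W=\big(\bigoplus_{k\ge1}W_k\big)_{\ell^p}$. For $x\in X$ and a scalar function $g\in L^p(I)$, put

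$$x\otimes g=\big(g(\cdot)\,q_kx\big)_{k\ge1}.$$

Since $4^{-k}\le2^{-kt}\le2^{-k}$ on $I$ and $\sum_{k\ge1}2^{-k}=1$, we have

$$\|x\otimes g\|_W\le\|x\|\,\|g\|_p\qquad\text{and}\qquad\|f\|_{L^p(I;F_k)}\le4^k\|f\|_{W_k}. \tag{4}$$

Define $Z$ to be the closed linear span in $W$ of the vectors $x\otimes g$.

**Proposition 1.** *The approximation property fails for $Z$.*

**Proof.** Let $n\in A_k$. By (3), $\varphi_n=\tilde\varphi_n\circ q_k$ for a functional $\tilde\varphi_n$ on $F_k$ of norm at most one. Define $z_n\in Z$ and $\psi_n\in Z^*$ by

$$z_n=x_n\otimes1,\qquad \psi_n\big((f_j)_{j\ge1}\big)=\int_I\tilde\varphi_n(f_k(t))\,dt .$$

By (4) and Hölder's inequality, $\|z_n\|\le\|x_n\|$ and $\|\psi_n\|\le4^k$. Hence (2) gives $\sum_n\|\psi_n\|\,\|z_n\|<\infty$.

Since $\psi_n(x\otimes g)=\varphi_n(x)\int_Ig$, it follows from (1) that

$$\sum_n\psi_n(x\otimes g)\,z_n=\Big(\int_Ig\Big)\Big(\sum_n\varphi_n(x)\,x_n\Big)\otimes1=0.$$

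By linearity and continuity, $\sum_n\psi_n(z)z_n=0$ for every $z\in Z$. On the other hand, $\sum_n\psi_n(z_n)=\sum_n\varphi_n(x_n)\ne0$. Grothendieck's criterion therefore applies to $Z$. ∎

**Proposition 2.** *The metric compact approximation property holds for $Z$.*

**Proof.** Extend scalar and vector valued functions on $I$ by zero to the whole line. For $0<h<1$ put

$$(T_hf)(t)=\frac1h\int_0^hf(t-r)\,dr=\frac1h\int_{t-h}^tf(s)\,ds\qquad(1\le t\le2).$$

This operator is compact on each $W_k$. Indeed, if $\|f\|_{W_k}\le1$, then $(T_hf)(1)=0$, and (4) and Hölder's inequality give

$$\|(T_hf)(t)-(T_hf)(t')\|\le 2h^{-1}4^k\,|t-t'|^{1-1/p}.$$

As $F_k$ is finite dimensional, the Arzelà–Ascoli theorem shows that these functions $T_hf$ form a relatively compact set in the uniform norm, and hence in $W_k$.

Next, Jensen's inequality and the substitution $s=t-r$ give

$$\|T_hf\|_{W_k}^p\le\frac1h\int_0^h\!\int_I\|f(t-r)\|^p\,2^{-kt}\,dt\,dr\le\Big(\frac1h\int_0^h2^{-kr}\,dr\Big)\|f\|_{W_k}^p .$$

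The factor in parentheses is at most one, and for fixed $h$ it tends to zero as $k\to\infty$. So $T_h$, acting on $W$ coordinate by coordinate, is a direct sum of compact contractions whose norms tend to zero. It is therefore a compact contraction on $W$.

Finally, $T_h(x\otimes g)=x\otimes T_hg$, so $T_h$ maps $Z$ into itself. By (4) and the continuity of translation in $L^p(\mathbb R)$,

$$\|T_h(x\otimes g)-x\otimes g\|_W\le\|x\|\,\|T_hg-g\|_p\longrightarrow0\qquad(h\to0).$$

Thus the compact contractions $T_h|_Z$ converge to the identity pointwise on a dense subspace of $Z$, and hence uniformly on compact subsets of $Z$. ∎

The same space also supplies the reflexive example.

**Proposition 3.** *The space $Z$ is separable and reflexive. If $X$ is a closed subspace of $\ell^p$, the choices in the construction can be made so that $Z$ is isometric to a subspace of $L^p(0,1)$.*

**Proof.** Each $W_k$ is isomorphic to a finite direct sum of copies of $L^p(I)$. Hence the $\ell^p$-sum $W$ and its closed subspace $Z$ are separable and reflexive.

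Suppose that $X\subseteq\ell^p$, and let $p'$ be the conjugate exponent. Extend each $\varphi_n$ in (1) to an element of $\ell^{p'}$ with the same norm, and write it as $\sum_j\varphi_{nj}$, where the $\varphi_{nj}$ are finitely supported and $\sum_j\|\varphi_{nj}\|_{p'}\le2\|\varphi_n\|$. By absolute convergence, the pairs $(x_n,\varphi_{nj})$, listed as a single sequence, again satisfy (1). After rescaling we may therefore start the construction with each $\varphi_n$ a finitely supported element of the unit ball of $\ell^{p'}$.

Choose $m_k$ so that $\varphi_n$ is supported in $\{1,\dots,m_k\}$ for all $n\in A_k$. Let $q_kx$ consist of the first $m_k$ coordinates of $x$, and put $F_k=q_kX\subseteq\ell^p_{m_k}$. Then (3) holds. Multiplication by $2^{-kt/p}$ embeds $W_k$ isometrically in the $\ell^p$-sum of $m_k$ copies of $L^p(I)$. Thus $W$ embeds isometrically in the $\ell^p$-sum of countably many copies of $L^p(I)$, which is isometric to $L^p(0,1)$. ∎

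Propositions 1–3 prove the statement made at the outset. Taking for $X$ the subspaces of Davie and Szankowski, we conclude that for every $1<p<\infty$ with $p\ne2$ the space $L^p(0,1)$ has a closed subspace with the metric compact approximation property and without the approximation property. Such a subspace is uniformly convex, because $L^p(0,1)$ is. This recovers the existence assertions of Propositions 3 and 4 of [W], and of the closing remark there on $1<p<2$, with a subspace of $L^p(0,1)$ in place of a quotient of a subspace.

&nbsp;
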